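\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N_0}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
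\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Higher order ribbon obstructions]{Higher order ribbon obstructions and derivatives of solvable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Doubly slice, homotopy ribbon, solvable filtration, derivatives of knots}

\begin{abstract}
For every $n\geq 0$ we construct a ribbon knot that is doubly $(n.5)$-solvable but not doubly $(n+1)$-solvable. The case $n=0$ is due to Park and Powell. We also construct knots that are $(n+1.5)$-solvable but have no $(n+1)$-solution whose Alexander module is generated by the boundary. These disprove the solvable version of Kauffman's conjecture at every level of the filtration. Finally, we show that the gap between solvability and homotopy ribbon solvability can be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{derivative} of an algebraically slice knot $K$ is a link on a Seifert surface for $K$ whose components form a basis for a metaboliser of the Seifert form. Knots are usually shown to be slice, or to lie deep in the solvable filtration of Cochran, Orr and Teichner~\cite{COT03}, by finding a good derivative. The $4$-manifolds that arise in this way have a special property, which they share with ribbon disc exteriors and with the two halves of a double slicing: their Alexander modules are generated by the boundary. Park and Powell~\cite{PP} call such a $4$-manifold \emph{homology ribbon}. They used triple linking numbers of derivatives to obstruct homology ribbon $(1)$-solutions.

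In this article we obstruct homology ribbon solutions at every integer level. We also show that the obstruction can be nonzero for knots that do have solutions at that level.

\subsection{Doubly solvable knots}

Let $\mathcal F_{h,h'}$, for $h,h'\in\frac12\N$, be the set of $(h,h')$-solvable knots in the sense of Taehee Kim~\cite{Kim}. Each of these sets contains all doubly slice knots. For every $n\geq1$, Kim found ribbon knots that are doubly $(n)$-solvable but not doubly $(n.5)$-solvable. Of the remaining steps, from $n.5$ to $n+1$, the first was treated in \cite[Theorem~A(a)]{PP}. Our first main result treats them all.

\begin{theoremalpha}\label{thm:A}
For every $n\in\N$ there is a ribbon knot that is $(h,n.5)$-solvable for all $h\in\frac12\N$, but is not doubly $(n+1)$-solvable.
\end{theoremalpha}

\subsection{Solvable knots without solvable derivatives}

By \cite[Theorems~A(b) and~C]{PP}, there is an algebraically doubly slice knot that is not $(0.5,1)$-solvable, is not homotopy ribbon $(1)$-solvable, and has no $(0)$-solvable derivative. It is left open there whether such a knot can be $(1)$-solvable. Our second main result shows that it can even be $(1.5)$-solvable, and that the same happens at every level.

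\begin{theoremalpha}\label{thm:B}
For every $n\in\N$ there is a knot $K$ with the following properties.
\begin{enumerate}[(a)]
\item $K$ is algebraically doubly slice, doubly $(n.5)$-solvable, and $(n+1.5)$-solvable.
\item $K$ has no homology ribbon $(n+1)$-solution.
\end{enumerate}
In particular $K$ is not $(0,n+1)$-solvable, is not homotopy ribbon $(n+1)$-solvable, and has no $(n)$-solvable derivative on any Seifert surface.
\end{theoremalpha}

Use Theorem~\ref{thm:A} for $h\geq n+1$ and Theorem~\ref{thm:B} for $h\leq n.5$ to obtain the following.

\begin{corollary}
$\mathcal F_{h,n.5}\neq\mathcal F_{h,n+1}$ for all $h\in\frac12\N$ and all $n\in\N$.
\end{corollary}

A knot with an $(h)$-solvable derivative is $(h+1)$-solvable \cite[Theorem~8.9]{COT03}. The converse is the solvable Kauffman conjecture \cite[Conjecture~6.12]{PP}. The counterexamples to Kauffman's original conjecture in \cite{CD} and \cite{DPR} concern derivatives on a genus one Seifert surface, whereas this conjecture allows all Seifert surfaces. Theorem~\ref{thm:B}, with $n=\lfloor h\rfloor$, disproves every case of it.

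\begin{corollary}\label{cor:kauffman}
For every $h\in\frac12\N$ there is an $(h+1)$-solvable knot that has no $(h)$-solvable derivative and is not homotopy ribbon $(h+1)$-solvable.
\end{corollary}

\subsection{Homotopy ribbon solutions}

Corollary~\ref{cor:kauffman} also answers the question, raised before \cite[Definition~6.10]{PP}, of whether $(h)$-solvable knots are homotopy ribbon $(h)$-solvable. This is true for $h=0$ and $h=0.5$, where solutions can be taken to have fundamental group $\Z$, and it is false for all other $h$. Our third main result is that no bounded shift of the index makes it true.

\begin{theoremalpha}\label{thm:C}
For every integer $k\geq1$ there is a $(2k)$-solvable knot that is not homotopy ribbon $(k.5)$-solvable.
\end{theoremalpha}

The knots in Theorems~\ref{thm:B} and~\ref{thm:C} depend on the level, and we do not show that any of them is slice. Thus we do not decide whether every slice knot has a slice derivative \cite[Question~1.5]{PP}. We also cannot answer the following weaker question.

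\begin{question}
Is there, for every $m$, an $(m)$-solvable knot with no $(0)$-solvable derivative?
\end{question}

\subsection{Methods and earlier work}

All our examples start from $R=T\#-T$, where $T$ is the $(3,7)$ torus knot. There are two ingredients.

The first is Theorem~\ref{thm:forcing}. Given a lagrangian $P$ of $R$, a single Borromean surgery, along iterated commutators of curves in $P$, forces every homology ribbon $(n+1)$-solution to have lagrangian $P$. As in \cite{PP}, the obstruction is the fundamental class of the zero surgery in the third homology of a group. Our group is an extension of $\Z$ by a nilpotent group instead of an abelian one. The argument is an equivariant analogue of Otto's use of Milnor invariants to separate $(n.5)$- from $(n+1)$-solvability for links~\cite{Otto}. It draws on the theorems of Stallings and Dwyer \cite{Sta,Dwy}, and on the relation between trees and the third homology of free nilpotent groups \cite{IO,Mas}. For fibred knots, related ribbon obstructions come from extending the monodromy over a handlebody \cite{CG,Jor}.

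The second ingredient, in Section~\ref{sec:exotic}, is a homology circle bounded by the zero surgery on $R$ whose lagrangian has nonzero Park--Powell obstruction; compare \cite[Remark~3.9]{PP}. Theorem~\ref{thm:B} is proved by forcing this lagrangian. Theorem~\ref{thm:C} combines the same homology circle with the iterated satellite method of Cochran, Harvey and Leidy~\cite{CHL09}.

\section{Background and notation}

\subsection{Notation}

We write $E_K$ for the exterior of a knot $K$, and $M_L$ for the zero surgery on a link $L$. The derived series of a group $G$ is $G^{(n)}$, with $G'=G^{(1)}$. Its lower central series is $G_j$, with $G_1=G$. Thus $G^{(n)}\subset G_{2^n}$.

Let $\Lambda=\Z[t,t^{-1}]$. If $X$ is connected and $H_1(X)=\Z$, put
\[\A(X)=H_1(X;\Lambda)=\pi_1(X)^{(1)}/\pi_1(X)^{(2)},\qquad \A^\Q(X)=\A(X)\otimes\Q.\]
We abbreviate $\A(M_K)$ to $\A(K)$. A \emph{lagrangian} is a submodule $P\subset\A^\Q(K)$ with $P=P^\perp$ for the rational Blanchfield form. It has half the dimension of $\A^\Q(K)$.

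Suppose that $1-t$ acts invertibly on a $\Lambda$-module $V$. Then $H^*(\Z;V)=0$, so there is a natural isomorphism $H^1(X;V)\cong\Hom_\Lambda(\A(X),V)$. Moreover $\partial E_K$ and the surgery solid torus are acyclic with coefficients in $V$, so
\begin{equation}\label{eq:hom}
H^1(E_K,\partial E_K;V)\cong H^1(M_K;V)\cong\Hom_\Lambda(\A(K),V).
\end{equation}

\subsection{The solvable filtrations}

We follow the conventions of \cite{PP}. The solutions that we construct are smooth, and the obstructions apply to topological solutions too.

\begin{definition}
Let $L$ be a link with vanishing linking numbers. An \emph{$(n)$-solution} for $L$ is a compact connected oriented $4$-manifold $W$ with boundary $M_L$ such that:
\begin{enumerate}[(i)]
\item $H_1(M_L)\to H_1(W)$ is an isomorphism;
\item $H_2(W)$ has a basis of connected embedded surfaces $L_i,D_i$ with trivial normal bundles, which are disjoint except that $L_i$ meets $D_i$ transversely once;
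\item $\pi_1(L_i)$ and $\pi_1(D_i)$ map into $\pi_1(W)^{(n)}$.
\end{enumerate}
It is an \emph{$(n.5)$-solution} if each $\pi_1(L_i)$ maps into $\pi_1(W)^{(n+1)}$.

A solution $W$ for a knot $K$ is \emph{homotopy ribbon} if $\pi_1(M_K)\to\pi_1(W)$ is onto, and \emph{homology ribbon} if $\A(K)\to\A(W)$ is onto. The knot is \emph{$(h,h')$-solvable} if it has an $(h)$-solution $W$ and an $(h')$-solution $W'$ with $\pi_1(W\cup_{M_K}W')\cong\Z$. \emph{Doubly $(h)$-solvable} means $(h,h)$-solvable.
\end{definition}

Homotopy ribbon solutions are homology ribbon. By a \emph{homology circle} for $K$ we mean a smooth solution with $H_2=0$. It is an $(h)$-solution for every $h$.

If $W$ is a $(1)$-solution for $K$, then $\ker(\A^\Q(K)\to\A^\Q(W))$ is a lagrangian \cite[Theorem~4.4]{COT03}, which we call the lagrangian of $W$. We also need the following consequence of \cite[Propositions~2.11 and~4.3]{COT03}. Here PTFA means poly-torsion-free-abelian.

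\begin{lemma}[Cochran--Orr--Teichner]\label{lem:cot}
Let $W$ be an $(m)$-solution for a knot $K$, let $\Gamma$ be a nontrivial PTFA quotient of $\pi_1(W)$ with $\Gamma^{(m)}=1$, and let $\K$ be the skew field of fractions of $\Z\Gamma$. Then $H_*(M_K;\K)=0$. The lifts of the $L_i$ and $D_i$ have invertible intersection matrix over $\Z\Gamma$, and they form a basis of $H_2(W;\K)$.
\end{lemma}

The next lemma is essentially \cite[Proposition~2.10]{Kim} and \cite[Lemma~3.4]{PP}.

\begin{lemma}\label{lem:double}
If $K$ is $(h,h')$-solvable via $W$ and $W'$, then both solutions are homology ribbon. If $h,h'\geq1$ and $\A^\Q(K)\neq0$, then their lagrangians are distinct.
\end{lemma}

\begin{proof}
Since $\A(W\cup W')=0$, the Mayer--Vietoris sequence shows that $\A(K)\to\A(W)\oplus\A(W')$ is onto. Hence each component is onto, and the two kernels together span $\A(K)$.
\end{proof}

\subsection{Derivatives of knots}

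We check that the solution constructed in \cite[Theorem~8.9]{COT03} is homology ribbon.

\begin{lemma}\label{lem:derivative}
A knot with an $(n)$-solvable derivative has a homology ribbon $(n+1)$-solution.
\end{lemma}

\begin{proof}
Let $J$ be a $g$-component derivative of $K$, with an $(n)$-solution $V$. Let $Z$ be the cobordism from $M_K$ to $M_J$ of \cite[Proposition~8.1]{CHL10}. It is made from $M_K\times I$ by attaching $g$ $2$-handles along $J$, and one $3$-handle. The meridians of $J$ are isotopic in $Z$ to meridians of bands of the Seifert surface, so $H_1(M_J)\to H_1(Z)=\Z$ is zero.

Relative to $M_J$, the cobordism has one $1$-handle and $g$ $2$-handles. Hence $H_1(Z,M_J)\cong\Z$, and $H_2(Z,M_J)\cong\Z^g$ maps onto $H_1(M_J)\cong\Z^g$, so isomorphically. Put $W=Z\cup V$. The exact sequence of $(W,V)$ gives $H_2(W)\cong H_2(V)$ and $H_1(W)\cong H_1(M_K)$. As $\pi_1(V)$ maps into $\pi_1(W)'$, the manifold $W$ is an $(n+1)$-solution. Finally $H_1(Z,M_K;\Lambda)=0$ and $H_1(W,Z;\Lambda)=H_1(V,M_J)\otimes\Lambda=0$, so $\A(K)\to\A(W)$ is onto.
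\end{proof}

\subsection{The knot $R$}\label{sec:R}

Let $T$ be the $(3,7)$ torus knot. Its exterior is the mapping torus of a diffeomorphism $\varphi$, of order $21$, of the fibre $F$. Its Alexander polynomial is the cyclotomic polynomial $\Phi_{21}$, and $A:=H_1(F)\cong\Lambda/(\Phi_{21})$.

Let $R=T\#-T$. Then $M_R=\partial(E_T\times I)$ is the mapping torus of $\varphi\times\mathrm{Id}$ acting on the closed surface $\Sigma=\partial(F\times I)$. For $x\in A$, let $x_+$ and $x_-$ be the copies of $x$ in $F\times\{0\}$ and $F\times\{1\}$. Then
\[\A(R)=H_1(\Sigma)=\{x_++y_-\mid x,y\in A\}\cong A\oplus A.\]
Write $G=\pi_1(M_R)$, so that $G'=\pi_1(\Sigma)$. We use three properties of $R$.

\begin{enumerate}[(R1)]
\item $\A^\Q(R)$ is a plane over the field $\Q[t]/(\Phi_{21})$, and lagrangians are lines. So distinct lagrangians are complementary.
\item The periodic monodromy gives a circle action on $M_R$. A regular orbit is a central element $z\in G$, with image $21$ in $H_1(M_R)=\Z$. The group $G/\langle z\rangle$ contains $\pi_1(\Sigma)$ with finite index, so $H_3(G/\langle z\rangle;\C)=0$.
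\item By Zeeman's theorem on $1$-twist spun knots \cite{Zee}, $R$ has smooth slice disc exteriors $W_0$ and $W_1$ with $\pi_1(W_0\cup_{M_R}W_1)\cong\Z$. We take $W_0=E_T\times I$ to be the exterior of the standard ribbon disc.
\end{enumerate}

\section{Borromean surgery}

In this section we recall Matveev's Borromean surgery \cite{Mat}, also known as surgery on a $Y$-clasper \cite{Hab}, and record its effect on solutions and on fundamental classes.

Let $H\subset T^3=\mathbb R^3/\Z^3$ be the set of points with at least two coordinates in $[-\frac14,\frac14]$, and let $H^*$ be the closure of its complement. Both are genus three handlebodies, and $H$ is a regular neighbourhood of the three coordinate circles. The circle $a=\{(s,\frac14,\frac14)\}$ lies on $\partial H$ and is a longitude of a handle in both $H$ and $H^*$. Its surface framing is the constant framing, because the vector $(0,1,1)$ points out of $H$ along~$a$.

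Given an embedding $e$ of $H$ in a $3$-manifold $X$, put
\[X_e=(X\sm\Int e(H))\cup_{\partial H}H^*.\]
The \emph{leaves} of $e$ are the images $\alpha,\beta,\gamma\in\pi_1(X)$ of the three coordinate circles. We call $e$ \emph{trivial in $X$} if $e(a)$ bounds a disc in $X\sm\Int e(H)$.

\begin{lemma}\label{lem:trivial}
If $e$ is trivial in $X$, then $X_e\cong X$, by a diffeomorphism that is the identity away from $e(H)$ and the disc.
\end{lemma}

\begin{proof}
Attaching a $2$-handle along $a$ turns $H$ and $H^*$ into genus two handlebodies with a common boundary. Their union is the surgery on $T^3$ along $a$ with the constant framing, whose fundamental group is free of rank two. Each handlebody group maps onto this group, hence isomorphically. So the same curves bound discs in the two handlebodies, and they are diffeomorphic relative to the boundary.
\end{proof}

Thus if $e$ misses a knot $K$ and is trivial in $S^3$, we obtain a new knot $K_e\subset S^3$. The maps from $H_1(\partial H)$ to $H_1(H)$ and to $H_1(H^*)$ have the same kernel. So the surgery preserves homology, and $M_{K_e}=(M_K)_e$.

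\begin{lemma}\label{lem:realise}~
\begin{enumerate}[(i)]
\item Let $F_K$ be a Seifert surface for $K$. Any three elements of $\pi_1(S^3\sm F_K)$ are the leaves of an embedding in $S^3\sm F_K$ that is trivial in $S^3$.
\item Let $\alpha,\beta,\gamma\in\pi_1(E_K)$, and suppose that $\alpha$ dies in the exterior of a ribbon disc for $K$. Then they are the leaves of an embedding $e$, trivial in $S^3$, such that $K_e$ is ribbon.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta\subset S^3$ be a graph containing a possibly empty link $U$. Let $\alpha,\beta,\gamma\in\pi_1(S^3\sm\Theta)$, where $\alpha$ is a product of conjugates of meridians of edges outside $U$. Start with an embedding with leaves $1,\beta,\gamma$ for which $e(a)$ bounds a small disc. Change its first leaf to $\alpha$ by finger moves of the first handle across those edges. These moves are isotopies in $S^3\sm U$, so the resulting embedding is trivial in $S^3\sm U$.

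For (i), take $U=\emptyset$ and let $\Theta$ be a spine of $F_K$.

For (ii), use the ribbon disc to present $K$ as a fusion of an unlink $U$, and let $\Theta$ be the union of $U$ and the cores of the bands. The fundamental group of the exterior of $\Theta$ maps onto $\pi_1(E_K)$. The group of the disc exterior is the quotient of $\pi_1(E_K)$ by the meridians of the bands. So $\alpha,\beta,\gamma$ have lifts of the required form. By Lemma~\ref{lem:trivial}, $U$ is still an unlink after the surgery, and $K_e$ is a fusion of it.
\end{proof}

\begin{lemma}\label{lem:solution}
Let $W$ be a homology circle for $K$. Let $e$ be an embedding in $E_K$ that is trivial in $S^3$ and whose leaves map into $\pi_1(W)^{(m+1)}$, where $m\in\N$. Then
\[W_e:=W\cup_H(D^2\times T^2)\]
is an $(m.5)$-solution for $K_e$; here $\partial D^2$ is the first factor of $T^3$. If $W'$ is another homology circle and $\pi_1(W\cup W')\cong\Z$, then $\pi_1(W_e\cup W'_e)\cong\Z$.
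\end{lemma}

\begin{proof}
We have $\partial W_e=M_{K_e}$, and $\pi_1(W_e)$ is the quotient of $\pi_1(W)$ by the normal closure of $\alpha$ and $[\beta,\gamma]$. The leaves are null-homologous. So by the Mayer--Vietoris sequence $H_1(W_e)=\Z$ is generated by a meridian, and $H_2(W_e)$ is free on two classes. The first is the torus $L=\{0\}\times T^2$, whose fundamental group is generated by $\beta$ and $\gamma$. The second is the union $D$ of a disc $D^2\times\{\mathrm{pt}\}$ bounded by $a$ and a singular surface in $W$ bounded by $e(a)$. Since $\alpha\in\pi_1(W)^{(m+1)}$, we may choose $D$ with fundamental group in $\pi_1(W_e)^{(m)}$. It meets $L$ once.

The surface framing of $a$ extends over $D^2\times\{\mathrm{pt}\}$. It is the zero framing of $e(a)$ in $S^3$, since $e$ is trivial, and therefore also in $M_K$. As $H_2(W)=0$, we get $D\cdot D=0$. Immerse $D$ so that the signed count of its double points is zero. Remove each double point by tubing into a parallel copy of $L$. The result is embedded, has the same homology class, meets $L$ once, and still has fundamental group in $\pi_1(W_e)^{(m)}$. So $W_e$ is an $(m.5)$-solution.

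For the last claim, note that $\pi_1(M_K\sm e(H))\to\pi_1(M_K)$ is onto. By van Kampen's theorem, $\pi_1(W_e\cup W_e')$ is therefore a quotient of $\pi_1(W\cup W')\cong\Z$. Its abelianisation is $\Z$.
\end{proof}

Gluing $M_K\times I$ to $T^3\times I$ along $H$ gives a cobordism $C_e$ from $M_K\sqcup T^3$ to $M_{K_e}$. The groups $\pi_1(M_K)$ and $\pi_1(M_{K_e})$ both map onto $\pi_1(C_e)$. The kernels are normally generated by the images of $\pi_1(H)'$ and $\pi_1(H^*)'$ respectively.

\begin{lemma}\label{lem:cobordism}
Suppose that the leaves of $e$ lie in $(\pi_1(M_K)')_r$, where $r\geq1$. Then every homomorphism from $\pi_1(M_{K_e})$ to a group $\Gamma$ with $(\Gamma')_{2r}=1$ extends over $C_e$. Moreover the inclusions induce isomorphisms $\A(K)\cong\A(C_e)\cong\A(K_e)$.
\end{lemma}

\begin{proof}
Let $S=\pi_1(M_{K_e})'$, and let $B\subset S$ be the kernel of the map to $\pi_1(C_e)$. The image of $\pi_1(H^*)$ in $\pi_1(C_e)$ is generated by the leaves, so its image in $\pi_1(M_{K_e})$ lies in $S_rB$. Hence
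\[B\subset[S_rB,S_rB]\subset S_{2r}[S,B].\]
Iterating gives $B\subset S_{2r}$, which proves the first claim. The second holds because both kernels lie in the second derived subgroups.
\end{proof}

From now on we use these isomorphisms to identify $\A(K_e)$ with $\A(K)$.

\section{A higher order homology ribbon obstruction}

Throughout this section $n\in\N$ is fixed and $r=2^n$. Our goal is the following theorem.

\begin{theorem}\label{thm:forcing}
Let $P$ be a lagrangian of $R$, and let $\mathcal P\subset G'$ be a subgroup whose image in $\A^\Q(R)$ spans $P$. There are $\alpha,\beta,\gamma\in\mathcal P^{(n)}$ with the following property. If $e$ is an embedding in $E_R$, trivial in $S^3$, whose leaves map to $\alpha,\beta,\gamma$, then every homology ribbon $(n+1)$-solution for $R_e$ has lagrangian $P$.
\end{theorem}

\subsection{Nilpotent quotients of homology ribbon solutions}

Let $Q$ be a finitely generated nilpotent group, and let $\mathfrak q$ be its complexified Malcev Lie algebra. There is a natural isomorphism $H_*(Q;\C)\cong H_*(\mathfrak q)$ \cite{Nom,Pic}. By naturality, the class of the $3$-torus determined by three commuting elements $\alpha,\beta,\gamma$ corresponds to $\log\alpha\wedge\log\beta\wedge\log\gamma$.

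\begin{lemma}\label{lem:free}
Let $W$ be a homology ribbon $(n+1)$-solution for a knot $K$ such that $\A(K)$ is finitely generated over $\Z$. Let $N=\pi_1(W)'$. Then the complexified Malcev Lie algebra of $N/N_{2r}$ is free nilpotent of class $2r-1$ on $\A(W)\otimes\C$.
\end{lemma}

\begin{proof}
We have $H_i(W,M_K;\Lambda)=0$ for $i\leq1$. By duality and universal coefficients, $H_2(W;\Q[t^{\pm1}])$ is therefore torsion free. By Lemma~\ref{lem:cot}, the lifts of the $L_i$ and $D_i$ span a direct summand of full rank, so they generate it. Thus $H_2(N;\Q)$ is spanned by surfaces whose fundamental groups map into $N^{(n)}\subset N_r$. In Hopf's formula such a surface is represented by a product of commutators of weight $2r$. So $H_2(N;\Q)\to H_2(N/N_j;\Q)$ is zero for $j\leq 2r-1$.

The five term exact sequence now gives natural isomorphisms
\[H_2(N/N_j;\Q)\cong(N_j/N_{j+1})\otimes\Q\qquad(2\leq j\leq 2r-1),\]
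and the same holds for a free group. The groups $N/N_j$ are finitely generated because $N/N_2=\A(W)$ is. Choose a map from a free group to $N$ that is an isomorphism on rational first homology. By induction on $j\leq2r$, it induces an isomorphism between the Malcev Lie algebras of the $j$th nilpotent quotients.
\end{proof}

\subsection{A three-cocycle}

Let $\g$ be $\C^3$ with the cross product. It has a basis $b_i$, $i\in\Z/3$, with $[b_{i+1},b_{i+2}]=b_i$, and an invariant symmetric bilinear form with $\langle b_i,b_j\rangle=\delta_{ij}$. Consider the nilpotent Lie algebra $\mathfrak h=\varepsilon\g[\varepsilon]/\varepsilon^{2r}\g[\varepsilon]$, which is graded by powers of $\varepsilon$.

\begin{lemma}\label{lem:cocycle}
There is a $3$-cocycle $c$ on $\mathfrak h$, supported in total degree $3r$, such that
\[c(x\varepsilon^r,y\varepsilon^r,u\varepsilon^r)=\langle x,[y,u]\rangle\quad\text{for all }x,y,u\in\g.\]
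\end{lemma}

\begin{proof}
Put $s(i)=\sgn(2i-3r)$. Define bilinear forms on $\varepsilon\g[\varepsilon]$ by
\[\sigma(x\varepsilon^i,y\varepsilon^j)=\langle x,y\rangle,\qquad \tau(x\varepsilon^i,y\varepsilon^j)=s(i)\langle x,y\rangle\]
when $i+j=3r$, and by zero otherwise. The form $\sigma$ is symmetric and invariant, so $\sigma(X,[Y,Z])$ is a cocycle. The form $\tau$ is alternating, so the cyclic sum of $\tau(X,[Y,Z])$ is a coboundary. Let $c$ be $-\frac12$ times the sum of these two cocycles. For $i+j+l=3r$ we have
\[c(x\varepsilon^i,y\varepsilon^j,u\varepsilon^l)=-\tfrac12\big(1+s(i)+s(j)+s(l)\big)\langle x,[y,u]\rangle.\]
The coefficient is $1$ when $i=j=l=r$. If one index is at least $2r$, the three signs are $1,-1,-1$ and the coefficient is zero. So $c$ descends to $\mathfrak h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forcing}}

We first choose the leaves. Let $w_n$ be the balanced commutator in $r$ variables. That is, $w_0(x)=x$, and $w_{m+1}$ is the commutator of $w_m$ of the first half of the variables with $w_m$ of the second half. We use this notation in groups and in Lie algebras. For $x_1,\dots,x_{3r}\in\g$, put
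\[Y(x_1,\dots,x_{3r})=\big\langle w_n(x_1,\dots,x_r),[w_n(x_{r+1},\dots,x_{2r}),w_n(x_{2r+1},\dots,x_{3r})]\big\rangle.\]

The eigenvalues of $t$ on $P\otimes\C$ are the primitive $21$st roots of unity. Let $\theta$ be one of them, and let $v_1,v_2,v_3$ be eigenvectors for $\theta,\theta^4,\theta^{16}$. The product of these three eigenvalues is $1$. Choose a linear map $\lambda\colon P\otimes\C\to\g$ with $\lambda(v_i)=b_i$, and define a multilinear form on $P\otimes\C$ by
\[\Psi(x_1,\dots,x_{3r})=\sum_{j=0}^{20}Y(\lambda t^jx_1,\dots,\lambda t^jx_{3r}).\]

We claim that $\Psi\neq0$. Define sequences in $\Z/3$ by $I_0(i)=(i)$ and by concatenation, $I_{m+1}(i)=I_m(i+1)I_m(i+2)$. Then $w_n$ takes the value $b_i$ on the basis vectors indexed by $I_n(i)$. Adding $1$ to every index permutes the three sequences $I_n(i)$, so $I_n(1)I_n(2)I_n(3)$ contains each index exactly $r$ times. Evaluate $\Psi$ on the vectors $v_i$ indexed by this sequence. The eigenvalues cancel in each summand, and the value is $21\langle b_1,[b_2,b_3]\rangle=21$.

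By multilinearity there are $g_1,\dots,g_{3r}\in\mathcal P$ with $\Psi([g_1],\dots,[g_{3r}])\neq0$. Set
\[\alpha=w_n(g_1,\dots,g_r),\quad\beta=w_n(g_{r+1},\dots,g_{2r}),\quad\gamma=w_n(g_{2r+1},\dots,g_{3r}).\]
These lie in $\mathcal P^{(n)}\subset(G')_r$.

Now let $K=R_e$, and suppose that $W$ is a homology ribbon $(n+1)$-solution for $K$ with lagrangian $P'\neq P$. Put
\[N=\pi_1(W)',\qquad Q=N/N_{2r},\qquad\Gamma=\pi_1(W)/N_{2r}.\]
The group $\pi_1(M_K)'$ maps onto $N/N_2$, hence onto the nilpotent group $Q$. So $\pi_1(M_K)\to\Gamma$ is onto. By Lemma~\ref{lem:cobordism} it extends over $C_e$, and the induced map $G\to\Gamma$ is onto as well.

It follows that the image of the element $z$ of (R2) is central in $\Gamma$. The quotient $\overline\Gamma=\Gamma/\langle z\rangle$ is an extension of $\Z/21$ by $Q$. In $H_3(\overline\Gamma;\C)$, the class of $M_K$ vanishes because $M_K$ bounds $W$, and the class of $M_R$ vanishes by (R2). The cobordism $C_e$ then shows that the class of $T^3$ vanishes too. Applying the transfer, we obtain
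\begin{equation}\label{eq:transfer}
\sum_{j=0}^{20}\mu^j_*[T^3]=0\in H_3(Q;\C).
\end{equation}
Here $\mu_*$ is induced by conjugation by a meridian, and $T^3$ maps to $BQ$ by $\alpha,\beta,\gamma$.

By (R1), the map $P\otimes\C\to\A(W)\otimes\C$ is a $t$-equivariant isomorphism. So we may regard $\lambda$ as a map on $\A(W)\otimes\C$. By Lemma~\ref{lem:free} there is a Lie algebra homomorphism $\mathfrak q\to\mathfrak h$ that sends $\log g$ to $\lambda([g])\varepsilon$ modulo $\varepsilon^2$, for every $g\in Q$. It sends $\log(\mu^j\alpha\mu^{-j})$ to
\[w_n(\lambda t^j[g_1],\dots,\lambda t^j[g_r])\,\varepsilon^r\pmod{\varepsilon^{r+1}},\]
and similarly for $\beta$ and $\gamma$. Pull back the cocycle $c$ of Lemma~\ref{lem:cocycle} and evaluate it on the left hand side of \eqref{eq:transfer}. Since $c$ is supported in degree $3r$, only the leading terms contribute. The value is $\Psi([g_1],\dots,[g_{3r}])\neq0$, a contradiction. \qed

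\section{A homology circle with nonvanishing ribbon obstruction}\label{sec:exotic}

The lagrangian of the standard ribbon disc for $R$ is spanned by the classes $x_+-x_-$. In this section we study the line with the opposite sign. Define
\[q\colon\A(R)\to A,\quad q(x_++y_-)=x-y,\qquad\qquad P_*=(\ker q)\otimes\Q.\]

\subsection{Construction of the homology circle}

\begin{proposition}\label{prop:exotic}
There is a homology circle $W_*$ for $R$ whose lagrangian is $P_*$.
\end{proposition}

\begin{proof}
We perform equivariant Dehn surgery on $F\times I$, and then take the mapping torus. Write $\varphi$ also for $\varphi\times\mathrm{Id}$. Let $\Lambda_{21}=\Lambda/(t^{21}-1)$, with involution $\bar t=t^{-1}$. Choose a nonzero $x\in2A$, and a generic framed knot $\kappa$ in the interior of $F\times I$ that represents $x$. Its $21$ translates $\kappa_j=\varphi^j(\kappa)$ are disjoint. Let $X$ be their exterior and let $m$ be a meridian of $\kappa$. There is an exact sequence
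\[0\to\Lambda_{21}\,m\to H_1(X)\to A\to0,\]
which is split by $y\mapsto y_+$ and also by $y\mapsto y_-$. So the class of the framed longitude $\ell$ of $\kappa$ can be written as
\[[\ell]=x_++wm=x_-+w'm,\qquad w=\textstyle\sum w_jt^j,\quad w'=\sum w_j't^j\in\Lambda_{21}.\]

In a diagram on $F$, the integer $w_j$ is the signed number of crossings of $\ell$ over $\kappa_j$, and $w'_j$ is the signed number of crossings of $\ell$ under $\kappa_j$. So $w_j-w_j'$ is, up to sign, the intersection number $x\cdot t^jx$. This is even, and it is zero for $j=0$. For $j\neq0$, applying $\varphi^{-j}$ shows that $w'_j=w_{-j}$. Hence
\[w'=\bar w\qquad\text{and}\qquad w+\bar w\in2\Lambda_{21}.\]

Changing the framing adds an arbitrary integer to $w$. For $j\neq0$, introducing a clasp between $\kappa$ and $\kappa_j$, together with all its translates, adds $\pm(t^j+t^{-j})$ to $w$. Neither operation changes $x$. Since $21$ is odd, we can add to $w$ any element fixed by the involution. Let $\Delta=t^{-6}\Phi_{21}(t)$, so that $\bar\Delta=\Delta$ and $\Delta(1)=1$. After adding $\Delta-\frac12(w+\bar w)$, we have
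\[w+\bar w=2\Delta,\qquad\text{and so}\qquad w(1)=1.\]

Let $Z$ be the result of surgery on $F\times I$ along the framed link $\bigcup\kappa_j$. The diffeomorphism $\varphi$ extends from $X$ to $Z$, permuting the new solid tori. Let $W_*$ be its mapping torus. Then $\partial W_*=M_R$, and $\A(W_*)=H_1(Z)$ is the quotient of $H_1(X)$ by $\Lambda_{21}[\ell]$.

As $1-t$ is invertible on $A$, the $t$-coinvariants of $H_1(Z)$ are $\Z/w(1)=0$. So $H_1(M_R)\to H_1(W_*)$ is an isomorphism, and $H_1(W_*,M_R)=0$. By duality, $H_3(W_*)=0$ and $H_2(W_*)$ is torsion free. A mapping torus has Euler characteristic zero, so $H_2(W_*)=0$.

In $H_1(Z)$ we have $x_++x_-=-(w+\bar w)m=-2\Delta m$. Since $\Delta$ annihilates $x_\pm$, we get $2\Delta^2m=0$. The ring $\Lambda_{21}\otimes\Q$ is a product of fields, so $\Delta m$ vanishes rationally. Thus the lagrangian of $W_*$ contains $x_++x_-$, and by (R1) it equals $P_*$.
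\end{proof}

\subsection{A nonzero triple cup product}

We detect the obstruction $\psi(R,P_*)$ of \cite{PP} by a cup product with twisted coefficients. Let $\F$ be a field of characteristic $3$ that contains a primitive $7$th root of unity $\zeta$.

\begin{proposition}\label{prop:triple}
There are $\F[t^{\pm1}]$-modules $V_1,V_2,V_3$ on which $1-t$ is invertible, $\Lambda$-homomorphisms $f_i\colon A\to V_i$, and a $t$-invariant trilinear form $\omega\colon V_1\otimes V_2\otimes V_3\to\F$, such that the classes $\xi_i=f_i\circ q\in H^1(M_R;V_i)$ satisfy
\[\big\langle\omega(\xi_1\cup\xi_2\cup\xi_3),[M_R]\big\rangle\neq0.\]
\end{proposition}

\begin{proof}
Write $\pi_1(E_T)=\langle u,v\mid u^3=v^7\rangle$, where $v$ abelianises to $t^3$. Let $\mathcal B\subset GL_4(\F)$ be the group of block upper triangular matrices with blocks of sizes $1,2,1$. Let $\nu$ be the $4\times4$ nilpotent Jordan block, so that $\nu^3$ is the elementary matrix in the top right corner. The matrices $1+s\nu^3$, for $s\in\F$, form a normal subgroup $\mathcal Z\subset\mathcal B$. Put
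\[U=1+\nu,\qquad D=\diag(\zeta^2,\zeta,\zeta,1).\]
Then $U^3=1+\nu^3$ and $D^7=1$. So $u\mapsto U$, $v\mapsto D$ defines a homomorphism $\pi_1(E_T)\to\mathcal B/\mathcal Z$.

This homomorphism does not lift to $\mathcal B$. Indeed, every element of $U\mathcal Z$ has cube $1+\nu^3$. On the other hand every element of $D\mathcal Z$ is conjugate to $D$, since $\zeta^2\neq1$, and so has seventh power $1$.

The diagonal blocks give abelian representations $\chi$, $\sigma$, $1$ of $\pi_1(E_T)$, of dimensions $1,2,1$. Let
\[V_1=\Hom_\F(\sigma,\chi),\qquad V_2=\sigma,\qquad V_3=\chi^{-1},\]
and let $\omega$ be evaluation. The element $t^3$ acts on these modules by the scalars $\zeta,\zeta,\zeta^{-2}$, so $1-t$ is invertible on each. The two blocks next to the diagonal give classes $f_i\in H^1(E_T;V_i)$ for $i=1,2$. Up to sign, the obstruction to lifting to $\mathcal B$ is the image of $f_1\cup f_2$ in $H^2(\pi_1(E_T);\chi)=H^2(E_T;\chi)$. So this image is nonzero. By Poincar\'e duality there is $f_3\in H^1(E_T,\partial E_T;V_3)$ with
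\[\tau:=\big\langle\omega(f_1\cup f_2\cup f_3),[E_T,\partial E_T]\big\rangle\neq0.\]
Use \eqref{eq:hom} to regard each $f_i$ as a homomorphism $A\to V_i$.

The manifold $M_R$ is the union of $E_T$ and $-E_T$ along a torus that is acyclic for each $V_i$. The class $\xi_i$ restricts to $f_i$ on the first piece and to $-f_i$ on the second. So the triple product on $M_R$ is $\tau-(-1)^3\tau=2\tau\neq0$.
\end{proof}

\section{The doubly solvable filtration and derivatives}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $W_0$ and $W_1$ be as in (R3), and let $\mathcal P=\ker(G\to\pi_1(W_0))$. Since $G\to\pi_1(W_0)$ is onto, the image of $\mathcal P$ spans the lagrangian $P_0$ of $W_0$. Let $\alpha,\beta,\gamma\in\mathcal P^{(n)}$ be given by Theorem~\ref{thm:forcing}. By Lemma~\ref{lem:realise}(ii), they are realised by an embedding $e$ such that $K=R_e$ is ribbon.

The leaves are trivial in $\pi_1(W_0)$, and they lie in $G^{(n+1)}$. By Lemma~\ref{lem:solution}, $(W_0)_e$ is an $(h)$-solution for every $h$, the manifold $(W_1)_e$ is an $(n.5)$-solution, and their union has fundamental group $\Z$. So $K$ is $(h,n.5)$-solvable for every $h$.

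If $K$ were doubly $(n+1)$-solvable, Lemma~\ref{lem:double} would give two homology ribbon $(n+1)$-solutions with distinct lagrangians. But by Theorem~\ref{thm:forcing} both lagrangians would equal $P_0$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

Let $\mathcal P\subset G'$ be the preimage of $\pi_1(W_*)^{(2)}$. Its image in $\A(R)$ is the kernel of $\A(R)\to\A(W_*)$, which spans $P_*$ by Proposition~\ref{prop:exotic}. Let $\alpha,\beta,\gamma\in\mathcal P^{(n)}$ be given by Theorem~\ref{thm:forcing}. Let $F_R$ be the fibre surface of $R$, so that $\pi_1(S^3\sm F_R)$ maps onto $G'$. By Lemma~\ref{lem:realise}(i) we can realise $\alpha,\beta,\gamma$ by an embedding $e$ that misses $F_R$ and is trivial in $S^3$. Put $K=R_e$.

For (a), note that the surgery preserves linking numbers. So the Seifert form of $K$ on $F_R$ is that of $T\#-T$, and $K$ is algebraically doubly slice. The leaves lie in $G^{(n+1)}$, so Lemma~\ref{lem:solution}, applied to $W_0$ and $W_1$, shows that $K$ is doubly $(n.5)$-solvable. The leaves map into $\pi_1(W_*)^{(n+2)}$, so the same lemma shows that $(W_*)_e$ is an $(n+1.5)$-solution.

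For (b), suppose that $W$ is a homology ribbon $(n+1)$-solution for $K$. By Theorem~\ref{thm:forcing} its lagrangian is $P_*$. By Lemma~\ref{lem:cobordism}, the classes $\xi_i$ of Proposition~\ref{prop:triple} extend over $C_e$. They vanish on $T^3$, because $q$ kills the classes of the leaves. So their triple product on $M_K$ equals that on $M_R$, and is nonzero.

On the other hand, $\A(K)\to\A(W)$ is onto, and its kernel lies in $\A(K)\cap P_*=\ker q$. So $q$ factors through $\A(W)$, and the classes $\xi_i$ extend over $W$. Then their triple product vanishes on $M_K=\partial W$, a contradiction.

The last sentence of the theorem follows from (b) and Lemmas~\ref{lem:double} and~\ref{lem:derivative}. \qed

\begin{remark}
For $n=0$, both contradictions use only the vanishing of $[M_K]$ in the third homology of $\Z\ltimes(\A(K)/(\A(K)\cap P'))$, where $P'$ is the lagrangian under consideration. This class is the invariant $\psi(K,P')$ of \cite{PP}. So our $(1.5)$-solvable knot has $\psi(K,P')\neq0$ for every lagrangian $P'$. That is, it belongs to the set $\mathcal S$ of \cite[Definition~6.13]{PP}.
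\end{remark}

\section{Iterated satellites and homotopy ribbon solutions}

In this section we prove Theorem~\ref{thm:C}. The idea is that each satellite operation gains two levels of solvability if $W_*$ is available, but only one level in a homotopy ribbon solution.

\subsection{The examples}

Choose an unknotted curve $\eta\subset S^3\sm R$, with linking number zero with $R$, whose class $p\in\A(R)$ is nonzero and dies in $\A(W_*)$. Then $\eta\in\pi_1(W_*)^{(2)}$, and $p$ generates $P_*$ over $\Q[t^{\pm1}]$. Let $R(J)$ be the satellite obtained by replacing a neighbourhood of $\eta$ with $E_J$, so that the meridian of $J$ becomes a longitude of $\eta$. Fix a knot $J$ with Arf invariant zero, and put
\[K_0=J,\qquad K_j=R(K_{j-1}).\]

\begin{lemma}\label{lem:2k}
The knot $K_j$ is $(2j)$-solvable.
\end{lemma}

\begin{proof}
This is the argument of \cite[Proposition~3.1]{COT04} and \cite[Theorem~7.1]{CHL09}. The knot $K_0$ is $(0)$-solvable. Given a $(2j-2)$-solution $V$ for $K_{j-1}$, glue it to $W_*$ by identifying the surgery solid torus in $\partial V$ with a neighbourhood of $\eta$. The result $W$ has boundary $M_{K_j}$, with $H_1(W)\cong H_1(M_{K_j})$ and $H_2(W)\cong H_2(V)$. The group $\pi_1(V)$ is generated by $\eta$ and $\pi_1(V)'$. So it maps into $\pi_1(W)^{(1)}$, and therefore into $\pi_1(W)^{(2)}$. Hence $W$ is a $(2j)$-solution.
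\end{proof}

Fix $k\geq1$ and put $M=M_{K_k}$. Write $E_j$ for the exterior of $K_j$ and $\mu_j$ for its meridian, so that $M\supset E_k\supset\dots\supset E_0$. For $j\geq1$, collapsing $E_{j-1}$ to a solid torus gives a degree one map $(E_j,\partial E_j)\to(E_R,\partial E_R)$. Since $\eta$ has linking number zero with $R$, this map induces an isomorphism $\A(K_j)\cong\A(R)$, which sends $\mu_{j-1}$ to $p$. It preserves Blanchfield forms and triple cup products. By \eqref{eq:hom} we may regard $q$ as a class in $H^1(E_j,\partial E_j;A)$, and Proposition~\ref{prop:triple} gives
\begin{equation}\label{eq:tripleE}
\big\langle\omega(f_1q\cup f_2q\cup f_3q),[E_j,\partial E_j]\big\rangle\neq0.
\end{equation}

\subsection{The depth of the meridians}

Recall the rational derived series of a group $\pi$. We have $\pi^{[0]}=\pi$, and $\pi^{[i+1]}$ is the kernel of $\pi^{[i]}\to H_1(\pi^{[i]};\Q)$. The quotients $\pi/\pi^{[i]}$ are PTFA.

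\begin{proposition}\label{prop:depth}
Let $W$ be a homotopy ribbon $(k)$-solution for $K_k$, and let $\pi=\pi_1(W)$. Then $\mu_{k-i}\in\pi^{[i]}\sm\pi^{[i+1]}$ for $0\leq i\leq k$.
\end{proposition}

\begin{proof}
The case $i=0$ is clear. Assume the statement for some $i<k$, and put $j=k-i$ and $\Gamma=\pi/\pi^{[i+1]}$. The group $\pi_1(E_j)$ is normally generated by $\mu_j$, so it maps into $\pi^{[i]}$. Its commutator subgroup, which contains $\mu_{j-1}$, maps into $\pi^{[i+1]}$. Thus $\pi_1(E_j)\to\Gamma$ factors through an injection $\Z\to\Gamma$, and this makes $\Z\Gamma$ a free $\Lambda$-module. Lemma~\ref{lem:cot} applies to $\Gamma$.

Suppose, for a contradiction, that $\mu_{j-1}\in\pi^{[i+2]}$. Then for some integer $d\neq0$, the image $y\in H_1(M;\Z\Gamma)$ of $dp\in\A(K_j)$ dies in $H_1(W;\Z\Gamma)$.

Let $B=\Z\Gamma\otimes_\Lambda A$. Let $\hat q\in H^1(M;B)$ be obtained from $q\in H^1(E_j,\partial E_j;A)$ by changing coefficients and extending by zero. We will show that $\hat q$ extends over $W$.

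Consider the homomorphism $\A(K_j)\to\Q(t)/\Lambda$ given by the Blanchfield pairing with $dp$. Its image lies in the $\Z$-torsion free module $\Phi_{21}^{-1}\Lambda/\Lambda$, and $P_*^\perp=P_*$. So its kernel is $\ker q$, and it equals $\iota\circ q$ for an injection $\iota\colon A\to\Q(t)/\Lambda$. This induces an injection
\[B\to\Z\Gamma\otimes_\Lambda(\Q(t)/\Lambda)\subset\K/\Z\Gamma.\]
Since $H_*(M;\K)=0$, Poincar\'e duality and the Bockstein give isomorphisms
\[H^1(M;\K/\Z\Gamma)\cong H_2(M;\K/\Z\Gamma)\cong H_1(M;\Z\Gamma).\]
The Blanchfield pairing of $K_j$ is defined by the corresponding maps for $(E_j,\partial E_j)$ over $\Lambda$. By naturality, the image of $\hat q$ corresponds to $\pm y$.

Write $y=\partial u$ with $u\in H_2(W,M;\Z\Gamma)$. By Lemma~\ref{lem:cot}, we can subtract from $u$ a combination of the lifts of the surfaces $L_l,D_l$ so that $u$ has zero equivariant intersection with all of them. These lifts form a basis of $H_2(W;\K)$, so by duality $u$ vanishes in $H_2(W,M;\K)$. Hence $u$ is the Bockstein of a class in
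\[H_3(W,M;\K/\Z\Gamma)\cong H^1(W;\K/\Z\Gamma).\]
Up to sign, this class restricts on $M$ to the image of $\hat q$. Represent it by a crossed homomorphism $\pi\to\K/\Z\Gamma$. After adding a principal crossed homomorphism, its restriction to $\pi_1(M)$ takes values in $B$ and represents $\pm\hat q$. Since $\pi_1(M)\to\pi$ is onto, it takes values in $B$ on all of $\pi$. So $\hat q$ extends to a class in $H^1(W;B)$.

Applying the maps $f_l$ gives classes in $H^1(W;\Z\Gamma\otimes_\Lambda V_l)$ for $l=1,2,3$. Each of these coefficient modules is a direct sum of copies of $V_l$, indexed by the cosets $\Gamma/\Z$. The orthogonal sum of copies of $\omega$ is a $\Gamma$-invariant trilinear form on them. The resulting triple product lies in $H^3(W;\F)$, so it vanishes on $[M]$. But on $M$ the three classes come from $(E_j,\partial E_j)$, with coefficients in the summands of the identity coset. So the value on $[M]$ is \eqref{eq:tripleE}, which is nonzero. This contradiction completes the induction.
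\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

We use three facts about von Neumann $\rho$-invariants. Let $\rho_0(J)$ be the average of the Levine--Tristram signature function of $J$.
\begin{enumerate}[(i)]
\item If $\phi\colon\pi_1(M_K)\to\Gamma$ extends over a $(k.5)$-solution, where $\Gamma$ is PTFA and $\Gamma^{(k+1)}=1$, then $\rho(M_K,\phi)=0$ \cite[Theorem~4.2]{COT03}.
\item Let $K$ be obtained from $K'$ by infection with $J$ along an unknotted curve. Suppose that $\phi$ maps $\pi_1(M_K)$ to a PTFA group, and that the image of $\pi_1(E_J)$ is infinite cyclic. Then $\rho(M_K,\phi)=\rho(M_{K'},\phi')+\rho_0(J)$ for an induced homomorphism $\phi'$ \cite[Lemma~2.3]{CHL09}.
\item For each closed oriented $3$-manifold $M'$ there is a constant $C$ such that $|\rho(M',\phi')|\leq C$ for all $\phi'$ \cite{ChG}.
\end{enumerate}

Let $K'$ be the result of applying the operation $R(\cdot)$ to the unknot $k$ times. Then $K_k$ is obtained from $K'$ by infection with $J$ along the innermost copy of $\eta$. Let $C$ be the constant in (iii) for $M_{K'}$. Take $J$ to be a connected sum of an even number of copies of a trefoil, with $|\rho_0(J)|>C$. By Lemma~\ref{lem:2k}, $K_k$ is $(2k)$-solvable.

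Suppose that $W$ is a homotopy ribbon $(k.5)$-solution for $K_k$. Let $\pi=\pi_1(W)$, and let $\phi\colon\pi_1(M)\to\pi/\pi^{[k+1]}$ be the natural map. By Proposition~\ref{prop:depth}, the image of $\pi_1(E_J)$ is a nontrivial subgroup of the torsion free abelian group $\pi^{[k]}/\pi^{[k+1]}$, so it is infinite cyclic. Then (i) and (ii) give $\rho_0(J)=-\rho(M_{K'},\phi')$, which contradicts (iii). \qed

\begin{thebibliography}{CHL10}

\bibitem[CG83]{CG} A.~Casson and C.~Gordon, \emph{A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. \textbf{74} (1983).

\bibitem[ChG85]{ChG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985).

\bibitem[CD15]{CD} T.~Cochran and C.~Davis, \emph{Counterexamples to Kauffman's conjectures on slice knots}, Adv. Math. \textbf{274} (2015).

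\bibitem[CHL09]{CHL09} T.~Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009).

\bibitem[CHL10]{CHL10} T.~Cochran, S.~Harvey and C.~Leidy, \emph{Derivatives of knots and second-order signatures}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem[COT03]{COT03} T.~Cochran, K.~Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003).

\bibitem[COT04]{COT04} T.~Cochran, K.~Orr and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004).

\bibitem[DPR18]{DPR} C.~Davis, J.~Park and A.~Ray, \emph{Linear independence of cables in the knot concordance group}, arXiv:1806.06225.

\bibitem[Dwy75]{Dwy} W.~Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975).

\bibitem[Hab00]{Hab} K.~Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000).

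\bibitem[IO01]{IO} K.~Igusa and K.~Orr, \emph{Links, pictures and the homology of nilpotent groups}, Topology \textbf{40} (2001).

\bibitem[Jor08]{Jor} J.~Jorgensen, \emph{Surface homeomorphisms that do not extend to any handlebody and the Johnson filtration}, arXiv:0805.4253.

\bibitem[Kim06]{Kim} T.~Kim, \emph{New obstructions to doubly slicing knots}, Topology \textbf{45} (2006).

\bibitem[Mas12]{Mas} G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France \textbf{140} (2012).

\bibitem[Mat87]{Mat} S.~Matveev, \emph{Generalized surgeries of three-dimensional manifolds and representations of homology spheres}, Mat. Zametki \textbf{42} (1987).

\bibitem[Nom54]{Nom} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954).

\bibitem[Ott14]{Otto} C.~Otto, \emph{The $(n)$-solvable filtration of link concordance and Milnor's invariants}, Algebr. Geom. Topol. \textbf{14} (2014).

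\bibitem[PP18]{PP} J.~Park and M.~Powell, \emph{A ribbon obstruction and derivatives of knots}, arXiv:1802.00582. Numbering refers to the arXiv version.

\bibitem[Pic78]{Pic} P.~Pickel, \emph{Rational cohomology of nilpotent groups and Lie algebras}, Comm. Algebra \textbf{6} (1978).

\bibitem[Sta65]{Sta} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965).

\bibitem[Zee65]{Zee} E.~C.~Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965).

\end{thebibliography}

\end{document}
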